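\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Minimax regularization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
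Deswarte and Lecu\'e showed that, in Gaussian linear regression, least squares regularized by the squared complexity fixed point of $\ell_1^d$-balls attains the minimax rate over the smallest such ball containing the target. Their proof locates the estimator through a partition of $\R^d$ into zones and shells, and it relies on closed formulas for the fixed point.

We give a short proof that needs neither. We peel along the values of the fixed point instead of the values of the norm. This gives one lower bound on the empirical excess risk, valid on all of $\R^d$, whose error term is absorbed by the regularization. The resulting risk bound holds for every norm.
\end{abstract}

\textbf{Keywords:} Regularization, minimax rates, Gaussian mean width, peeling.

\section{Introduction}

Let $X\sim\cN(0,I_d)$ and $\xi\sim\cN(0,\sigma^2)$ be independent, with $\sigma>0$ known, and let $Y=\inr{X,t^*}+\xi$ for an unknown $t^*\in\R^d$. We observe $N$ independent copies $(X_i,Y_i)$ of $(X,Y)$ and wish to estimate $t^*$ in the Euclidean norm. Given a norm $\norm\cdot$ on $\R^d$ and a function $\Psi:\R_+\to\R_+$, the regularized empirical risk minimizer (RERM) is
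\begin{equation}\label{eq:rerm}
\hat t\in\argmin_{t\in\R^d}\Big(\frac1N\sum_{i=1}^N\big(Y_i-\inr{X_i,t}\big)^2+\Psi(\norm t)\Big).
\end{equation}
The LASSO corresponds to the $\ell_1^d$-norm and a linear $\Psi$. Deswarte and Lecu\'e \cite{DL} asked which $\Psi$ makes $\hat t$ as accurate as the best procedure that knows $\norm{t^*}$, and they answered this question for the $\ell_1^d$-norm. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Minimax regularization and fixed points}

Write $B$, $B_1^d$ and $B_2^d$ for the unit balls of $\norm\cdot$, $\norm\cdot_1$ and $\norm\cdot_2$. The following notions come from Definitions~1.1 and~1.2 in \cite{DL}.

\begin{Definition}
The \textbf{minimax rate} $\cR_N(\rho)$ over $\rho B$ for $\delta_N=1/4$ is the infimum of the numbers $\alpha^2$ for which some estimator $\tilde t$ satisfies $\bP_{t^*}[\norm{\tilde t-t^*}_2\le\alpha]\ge3/4$ for all $t^*\in\rho B$. The function $\Psi$ is a \textbf{minimax regularization function over $T\subset\R^d$} for $\delta_N=1/4$ if there is an absolute constant $g_1$ such that, for all $t^*\in T$, the RERM satisfies $\norm{\hat t-t^*}_2^2\le g_1\cR_N(\norm{t^*})$ with probability at least $3/4$.
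\end{Definition}

Let $\ell^*(K)=\E\sup_{h\in K}\inr{G,h}$, where $G\sim\cN(0,I_d)$, be the Gaussian mean width of $K\subset\R^d$. The regularization function of \cite{DL} is built on two fixed points due to Lecu\'e and Mendelson \cite{LM13}:
\begin{align*}
r_Q(\rho)&=\inf\big\{u>0:\ \ell^*(\rho B\cap uB_2^d)\le Qu\sqrt N\big\},\\
r_M(\rho)&=\inf\big\{u>0:\ \sigma\ell^*(\rho B\cap uB_2^d)\le \eta u^2\sqrt N\big\}.
\end{align*}
As noted in \cite{DL}, one may also write these with equalities, with $r_Q=0$ when the first equation has no solution. Throughout, we set
\[
r(\rho)=\max\big(r_Q(\rho),r_M(\rho)\big),\qquad Q=1/64,\qquad \eta=1/512.
\]

\subsection{General approach and earlier work}

Let $\bX$ be the $N\times d$ matrix with rows $X_i$, and from now on let $\xi=(\xi_i)_{i\le N}$ denote the vector of noises. For $h=t-t^*$, the criterion in \eqref{eq:rerm} at $t$ minus its value at $t^*$ is
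\[
P_N\cL_t^\Psi=P_N\cQ_h+P_N\cM_h+\Psi(\norm t)-\Psi(\norm{t^*}),
\]
where $P_N\cQ_h=\norm{\bX h}_2^2/N$ is the quadratic process and $P_N\cM_h=-2\inr{\xi,\bX h}/N$ is the multiplier process.

The proof in \cite{DL}, like that of \cite{LM17} for convex regularization, first shows that $\norm{\hat t-t^*}$ is at most a multiple of $\norm{t^*}$. To do so, it splits $\R^d$ into three zones and cuts the middle one into dyadic $\ell_1^d$-shells. Along these shells $r_M$ grows more and more slowly and is eventually constant. Closed formulas for $r_M$ are therefore needed, both to sum the failure probabilities and to bound the growth of $\Psi$ from below. The outer zone needs a separate argument.

We make two changes. First, we peel along the sets $\{h:\max(\norm h_2,r_M(\norm h))\le u\}$, for dyadic $u$. The definition of $r_M$ bounds their widths, they cover $\R^d$, and the failure probabilities are summable whatever the shape of $r_M$. Second, we do not locate $\hat t$ beforehand. The error term $r^2(\norm{\hat t-t^*})$ is at most $4r^2(\norm{\hat t})+4r^2(\norm{t^*})$, and the regularization cancels the first summand.

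Both devices have classical precedents. Absorbing a stochastic term into the penalty is the principle of model selection \cite{BM}, which Massart and Meynet \cite{MM} applied to $\ell_1$-balls. Neykov \cite{Ney} recently used it in random design, with non-localized Gaussian widths and a finite family of models. Peeling along the squared distance plus the penalty appears in the work of van de Geer \cite{vdG}. What we add is the observation that the penalty $r^2$ satisfies the requirements of this method by its very definition. For the quadratic process, we replace the chaining bound and the majorizing measure theorem used in \cite{DL} by a contraction argument, as in Plan and Vershynin \cite{PV}.

\subsection{Overview and main results}

The first statement is Theorem~1.4 of \cite{DL}, with explicit constants.\footnote{The letters $\zeta$ and $\zeta'$ are interchanged in the statement in \cite{DL}. The text preceding it excludes the window $\zeta d<N<\zeta'd$, as we do.}

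\begin{Theorem}\label{thm:main}
Let $\norm\cdot=\norm\cdot_1$, $\Psi=2r^2$, $\Delta_0=1024$ and $T=\R^d\setminus\Delta_0\sigma\sqrt{\log(ed)/N}\,B_1^d$. There are absolute constants $C_0$ and $0<\zeta<1<\zeta'$ with the following properties. For all $N,d\ge1$ and $t^*\in T$, with probability at least $3/4$,
\begin{equation}\label{eq:rate}
\norm{\hat t-t^*}_2^2\le C_0\min\big(r^2(\norm{t^*}_1),\norm{t^*}_1^2\big).
\end{equation}
If $N\le\zeta d$ or $N\ge\zeta'd$, then $\Psi$ is a minimax regularization function for the $\ell_1^d$-norm over $T$ for $\delta_N=1/4$.
\end{Theorem}

We deduce it from a bound that holds for any norm and any target.

\begin{Theorem}\label{thm:general}
Let $\norm\cdot$ be a norm on $\R^d$ and let $\Psi\ge2r^2$. Let $t^*\in\R^d$, $x\ge1$ and $s=x\sigma/(\eta\sqrt N)$. With probability at least $1-\min(1/8,e^{-N/50})-e^{-9N/2}-2e^{-x^2/2}$, every RERM satisfies
\begin{equation}\label{eq:general}
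\norm{\hat t-t^*}_2^2+2\Psi(\norm{\hat t})\le14\Psi(\norm{t^*})+s^2.
\end{equation}
\end{Theorem}

To call the rate \eqref{eq:rate} minimax, one needs a lower bound over a ball of known radius. It has nothing to do with regularization, and \cite{DL} quotes it from Section~4.1 of \cite{LM13}.

\begin{Proposition}\label{prop:lower}
Let $\norm\cdot=\norm\cdot_1$. There are absolute constants $g_0>0$ and $0<\zeta<1<\zeta'$ such that, if $N\le\zeta d$ or $N\ge\zeta'd$, then $\cR_N(\rho)\ge g_0\min(r^2(\rho),\rho^2)$ for all $\rho>0$.
\end{Proposition}

Section~\ref{sec:proof} proves both theorems, and so replaces the whole proof of Theorem~1.4 in \cite{DL}. A reader who takes Proposition~\ref{prop:lower} as known, as \cite{DL} does, can stop there. Section~\ref{sec:technical} proves the proposition for completeness.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

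We bound each process from below on all of $\R^d$, and then add the two bounds. We use three standard inequalities (see Chapters~5 and~11 in \cite{BLM}), in which the $\varepsilon_i$ are independent random signs.
\begin{itemize}
\item \emph{Gaussian concentration.} If $F$ is $L$-Lipschitz and $G$ is a standard Gaussian vector, then $\bP[F(G)>\E F(G)+Ly]\le e^{-y^2/2}$ for $y\ge0$.
\item \emph{Symmetrization.} For a class of functions $f$ with an integrable envelope,
$\E\sup_f\sum_i(\E f(X)-f(X_i))\le2\,\E\sup_f\sum_i\varepsilon_if(X_i)$.
\item \emph{Contraction.} For bounded $A\subset\R^N$, $\E\sup_{a\in A}\sum_i\varepsilon_i|a_i|\le\E\sup_{a\in A}\sum_i\varepsilon_ia_i$.
\end{itemize}

\subsection{A lemma on the fixed points}

Put $\varphi(\rho)=\ell^*(\rho B\cap B_2^d)$, so that $\ell^*(\rho B\cap uB_2^d)=u\varphi(\rho/u)$. The function $\varphi$ is continuous and non-decreasing, with $\varphi(0)=0$. Hence, for $\rho\ge0$ and $u>0$,
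\begin{equation}\label{eq:iff}
r_Q(\rho)\le u\iff\varphi(\rho/u)\le Q\sqrt N,\qquad
r_M(\rho)\le u\iff\sigma\varphi(\rho/u)\le\eta u\sqrt N.
\end{equation}

\begin{Lemma}\label{lem:fixed}
The function $r$ is non-decreasing, $r(2\rho)\le2r(\rho)$ and $r_Q(\rho)=\rho\,r_Q(1)$. The sets
\[
K_Q=\{h\in B_2^d:\ r_Q(\norm h)\le1\},\qquad K_M(u)=\{h\in uB_2^d:\ r_M(\norm h)\le u\}
\]
satisfy $\ell^*(K_Q)\le Q\sqrt N$ and $\sigma\ell^*(K_M(u))\le\eta u^2\sqrt N$ for all $u>0$.
\end{Lemma}

\begin{proof}
Both conditions in \eqref{eq:iff} are preserved when $\rho$ decreases and when $(\rho,u)$ is doubled, and the first depends only on $\rho/u$. This gives the first three claims. By \eqref{eq:iff}, $K_M(u)$ is compact. If $\rho$ is the maximum of $\norm\cdot$ on it, then $K_M(u)\subset\rho B\cap uB_2^d$ and $r_M(\rho)\le u$. Thus $\sigma\ell^*(K_M(u))\le\sigma u\varphi(\rho/u)\le\eta u^2\sqrt N$. The same argument applies to $K_Q$.
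\end{proof}

\subsection{Probabilistic control of the two processes}

\subsubsection{The quadratic process}

\begin{Proposition}\label{prop:quad}
With probability at least $1-\min(1/8,e^{-N/50})$, for all $h\in\R^d$,
\begin{equation}\label{eq:quad}
P_N\cQ_h\ge\tfrac14\big(\norm h_2^2-r_Q^2(\norm h)\big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $D=\sup_{v\in K_Q}\big(\sqrt{2/\pi}\,\norm v_2-\norm{\bX v}_1/N\big)$, which is non-negative because $0\in K_Q$. Since $\E|\inr{X,v}|=\sqrt{2/\pi}\,\norm v_2$, symmetrization, contraction and Lemma~\ref{lem:fixed} give
\[
\E D\le\frac2N\,\E\sup_{v\in K_Q}\sum_{i=1}^N\varepsilon_i\inr{X_i,v}=\frac{2\ell^*(K_Q)}{\sqrt N}\le\frac1{32}.
\]
By Markov's inequality, $\bP[D>1/4]\le1/8$. Also, $D$ is an $N^{-1/2}$-Lipschitz function of the entries of $\bX$, so $\bP[D>1/4]\le e^{-N(7/32)^2/2}\le e^{-N/50}$.

Assume that $D\le1/4$. If $\norm h_2\le r_Q(\norm h)$, then \eqref{eq:quad} is trivial. Otherwise $v=h/\norm h_2$ lies in $K_Q$, because $r_Q$ is linear. Then $\norm{\bX v}_2/\sqrt N\ge\norm{\bX v}_1/N\ge\sqrt{2/\pi}-1/4\ge1/2$, so that $P_N\cQ_h\ge\norm h_2^2/4$.
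\end{proof}

\subsubsection{The multiplier process}

\begin{Proposition}\label{prop:mult}
Let $x\ge1$ and $s=x\sigma/(\eta\sqrt N)$. With probability at least $1-e^{-9N/2}-2e^{-x^2/2}$, for all $h\in\R^d$,
\begin{equation}\label{eq:mult}
P_N\cM_h\ge-\tfrac18\max\big(\norm h_2^2,\ r_M^2(\norm h),\ s^2\big).
\end{equation}
\end{Proposition}

\begin{proof}
Conditioning on $\xi$ shows that $G=\bX^\top\xi/\norm\xi_2$ is a standard Gaussian vector, and we have $P_N\cM_h=-2\norm\xi_2\inr{G,h}/N$. For integers $k\ge0$, let $u_k=2^ks$. The supremum of $\inr{G,h}$ over $K_M(u_k)$ is a $u_k$-Lipschitz function of $G$. By Lemma~\ref{lem:fixed}, its mean is at most $\eta u_k^2\sqrt N/\sigma=2^kx\,u_k$. By Gaussian concentration, the inequalities
\[
\norm\xi_2\le4\sigma\sqrt N\qquad\text{and}\qquad\sup_{h\in K_M(u_k)}\inr{G,h}\le\frac{2\eta u_k^2\sqrt N}\sigma\quad\text{for all }k\ge0
\]
hold outside an event of probability at most $e^{-9N/2}+\sum_{k\ge0}e^{-4^kx^2/2}\le e^{-9N/2}+2e^{-x^2/2}$.

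Given $h$, let $m=\max(\norm h_2,r_M(\norm h),s)$ and choose $k\ge0$ with $m\le u_k<2m$. Then $h\in K_M(u_k)$, and therefore $-P_N\cM_h\le16\eta u_k^2\le64\eta m^2=m^2/8$.
\end{proof}

\subsection{Deterministic part and conclusion}

Let $\Omega_0$ be the event on which \eqref{eq:quad} and \eqref{eq:mult} hold for all $h$. Its probability is at least the one stated in Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t\in\R^d$ and $h=t-t^*$. Since $\norm h\le2\max(\norm t,\norm{t^*})$, Lemma~\ref{lem:fixed} gives
\[
r^2(\norm h)\le4r^2(\norm t)+4r^2(\norm{t^*})\le2\Psi(\norm t)+2\Psi(\norm{t^*}).
\]
On $\Omega_0$, adding \eqref{eq:quad} and \eqref{eq:mult} yields
\begin{align*}
8P_N\cL_t^\Psi&\ge\norm h_2^2-3r^2(\norm h)-s^2+8\Psi(\norm t)-8\Psi(\norm{t^*})\\
&\ge\norm h_2^2+2\Psi(\norm t)-14\Psi(\norm{t^*})-s^2.
\end{align*}
At $t=\hat t$, the left-hand side is non-positive.
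\end{proof}

The last display also shows that the criterion is coercive on $\Omega_0$. Since $r$ is lower semicontinuous by \eqref{eq:iff}, a RERM for $\Psi=2r^2$ does exist on this event.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\norm{t^*}_1>\Delta_0\sigma\sqrt{\log(ed)/N}$. The number $\varphi(1)=\E\max_j|G_j|$ lies between $\sqrt{2/\pi}$ and $\sqrt{2\log(2d)}$. So the condition on $r_M$ in \eqref{eq:iff} fails at $u=\sigma/\sqrt N\le\rho$ and holds at $u=\rho$, that is,
\begin{equation}\label{eq:range}
\sigma/\sqrt N<r_M(\rho)\le\rho.
\end{equation}
Apply Theorem~\ref{thm:general} with $x=3$, so that $s\le1536\,r(\rho)$. With probability at least $7/8-3e^{-9/2}>3/4$,
\[
\norm{\hat t-t^*}_2^2+4r^2(\norm{\hat t}_1)\le C_0\,r^2(\rho),\qquad C_0=28+1536^2.
\]
This is \eqref{eq:rate} when $r(\rho)\le\rho$. When $r(\rho)>\rho$, \eqref{eq:range} forces $r(\rho)=\rho\,r_Q(1)$. As $r(\norm{\hat t}_1)\ge\norm{\hat t}_1r_Q(1)$, the same display gives $\norm{\hat t}_1\le\sqrt{C_0}\,\rho/2$. Hence $\norm{\hat t-t^*}_2\le\norm{\hat t}_1+\rho\le\sqrt{C_0}\,\rho$, and \eqref{eq:rate} holds again. The last assertion of the theorem follows from \eqref{eq:rate} and Proposition~\ref{prop:lower}, with $g_1=C_0/g_0$.
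\end{proof}

\begin{Remark}[Exponential deviation]
By \eqref{eq:range}, we may instead take $x=\sqrt N\,r_M(\rho)/\sigma$, for which $s=512\,r_M(\rho)$. Then \eqref{eq:rate} holds with probability at least
\[
1-2\exp(-N/50)-2\exp\big(-Nr_M^2(\norm{t^*}_1)/(2\sigma^2)\big).
\]
This recovers the exponential estimate obtained at the end of the proof in \cite{DL}.
\end{Remark}

\section{Technical material: proof of Proposition~\ref{prop:lower}}\label{sec:technical}

We prove the lower bound for our values of $Q$ and $\eta$, with the target fixed before the design is drawn. The idea of superposing codewords at geometrically decreasing scales is due to Do Ba, Indyk, Price and Woodruff \cite{DIPW}. The use of Gaussian channel capacity in sparse recovery follows \cite{PW}. Below, $c$ and $C$ denote positive absolute constants that may change from line to line.

Let $\Lambda(\kappa)=\kappa\log(ed/\kappa)$ for $1\le\kappa\le d$, and $\Lambda(\kappa)=d$ for $\kappa\ge d$. We use two classical facts, valid for all $\kappa\ge1$.
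\begin{enumerate}
\item[(a)] $\varphi(\sqrt\kappa)^2\le C\Lambda(\kappa)$; see \cite{GLMP} or Proposition~1 in \cite{Bel}.
\item[(b)] There is a set $\cV\subset\sqrt\kappa B_1^d\cap B_2^d$ with $\log|\cV|\ge c\Lambda(\kappa)>0$ whose points are at mutual Euclidean distance at least $1/\sqrt2$.
\end{enumerate}
For (b), let $k=\lfloor\min(\kappa,d)\rfloor$ and take $k$ disjoint blocks of $\lfloor d/k\rfloor$ coordinates. Consider the vectors with one entry $\pm1/\sqrt k$ in each block and zeros elsewhere. By the Gilbert--Varshamov bound, there are at least $(2\lfloor d/k\rfloor)^{k/6}$ of them that differ pairwise in at least $k/4$ blocks.

Let $\alpha>0$, and suppose that $\bP_{t^*}[\norm{\tilde t-t^*}_2\le\alpha]\ge3/4$ for all $t^*\in\rho B_1^d$. Put $u=9\alpha$. It suffices to show that $\min(r(\rho),\rho)\le\lambda u$ for an absolute constant $\lambda\ge1$, chosen below. We may thus assume that $\lambda u\le\rho$. Set $\kappa=\rho^2/u^2$.

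\medskip\noindent\textbf{An information bound.}
Let $V_0,\dots,V_{m-1}$ be independent, uniform on $\cV$ and independent of $(\bX,\xi)$. Define
\[
T_j=8\alpha\sum_{i=j}^{m-1}9^{j-i}V_i,\qquad Z=\bX T_0+9^{1-m}\xi.
\]
Then $T_j\in\rho B_1^d\cap uB_2^d$ and $\norm{T_j-8\alpha V_j}_2\le\alpha$. From $(\bX,Z,V_0,\dots,V_{j-1})$ one can compute $\bX T_j+9^{j+1-m}\xi$, and then add independent Gaussian noise to raise the noise variance to $\sigma^2$. On these data, $\tilde t$ falls within $2\alpha$ of $8\alpha V_j$ with probability at least $3/4$. It then identifies $V_j$, because the points of $8\alpha\cV$ are more than $4\alpha$ apart. The binary entropy of $1/4$ is below $0.57$, so Fano's inequality \cite{CT} gives
\[
I(V_j;\bX,Z\mid V_0,\dots,V_{j-1})\ge\log|\cV|-0.57-\tfrac14\log(|\cV|-1)\ge\tfrac16\log|\cV|.
\]
Sum over $j$ by the chain rule. Each coordinate of $\bX T_0$ has second moment at most $u^2$, so the capacity bound for the Gaussian channel \cite{CT} yields
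\[
\frac m6\log|\cV|\le I(V_0,\dots,V_{m-1};Z\mid\bX)\le\frac N2\log\Big(1+\frac{81^{m-1}u^2}{\sigma^2}\Big).
\]
Taking $m=1$, and then letting $m\to\infty$, we obtain an absolute constant $C_1\ge1$ with
\begin{equation}\label{eq:info}
\Lambda(\kappa)\le C_1N\min\big(1,u^2/\sigma^2\big).
\end{equation}

\medskip\noindent\textbf{Back to the fixed points.}
By (a) and \eqref{eq:info}, $\sigma\varphi(\sqrt\kappa/\lambda)\le\sigma\varphi(\sqrt\kappa)\le Cu\sqrt N$. So \eqref{eq:iff} gives $r_M(\rho)\le\lambda u$ once $\lambda\ge C/\eta$.

Set $\zeta'=Q^{-2}$ and $\zeta=1/(2C_1)$. If $N\ge\zeta'd$, then $\varphi\le\sqrt d\le Q\sqrt N$ and $r_Q(\rho)=0$. If $N\le\zeta d$, then \eqref{eq:info} forces $\kappa<d$. Since also $\kappa\ge\lambda^2$, (a) and \eqref{eq:info} give
\[
\varphi(\sqrt\kappa/\lambda)^2\le C\Lambda(\kappa/\lambda^2)\le C\,\frac{1+2\log\lambda}{\lambda^2}\,\Lambda(\kappa)\le Q^2N
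\]
when $\lambda$ is a large enough absolute constant. By \eqref{eq:iff}, $r_Q(\rho)\le\lambda u$. The proposition follows with $g_0=(9\lambda)^{-2}$.\qed

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Bel} P.~C. Bellec. Localized Gaussian width of $M$-convex hulls with applications to Lasso and convex aggregation. arXiv:1705.10696, 2017.

\bibitem{BM} L.~Birg\'e and P.~Massart. Gaussian model selection. \emph{J. Eur. Math. Soc.}, 3:203--268, 2001.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{DL} R.~Deswarte and G.~Lecu\'e. Minimax regularization. arXiv:1805.06964, 2018.

\bibitem{DIPW} K.~Do Ba, P.~Indyk, E.~Price and D.~P. Woodruff. Lower bounds for sparse recovery. In \emph{Proc. SODA}, 2010. arXiv:1106.0365.

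\bibitem{GLMP} Y.~Gordon, A.~E. Litvak, S.~Mendelson and A.~Pajor. Gaussian averages of interpolated bodies and applications to approximate reconstruction. \emph{J. Approx. Theory}, 149:59--73, 2007.

\bibitem{LM13} G.~Lecu\'e and S.~Mendelson. Learning subgaussian classes: upper and minimax bounds. arXiv:1305.4825, 2013.

\bibitem{LM17} G.~Lecu\'e and S.~Mendelson. Regularization and the small-ball method II: complexity dependent error rates. \emph{J. Mach. Learn. Res.}, 18:1--48, 2017.

\bibitem{MM} P.~Massart and C.~Meynet. The Lasso as an $\ell_1$-ball model selection procedure. \emph{Electron. J. Stat.}, 5:669--687, 2011.

\bibitem{Ney} M.~Neykov. Sparse convexification for high-dimensional constrained regression. arXiv:2606.09021, 2026.

\bibitem{PV} Y.~Plan and R.~Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.}, 51:438--461, 2014.

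\bibitem{PW} E.~Price and D.~P. Woodruff. $(1+\epsilon)$-approximate sparse recovery. In \emph{Proc. FOCS}, 2011. arXiv:1110.4414.

\bibitem{vdG} S.~van de Geer. Least squares estimation with complexity penalties. \emph{Math. Methods Statist.}, 10:355--374, 2001.

\end{thebibliography}
\end{footnotesize}

\end{document}
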